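\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Analytic quasiequilibrium sequences of black hole-neutron star binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the conformally flat thin-sandwich equations analytically for an irrotational neutron star orbiting a much heavier, nonspinning black hole. With the lapse set to zero on the excision surface, the shift equation factorizes. This yields the first-order mass-ratio corrections to the binding energy and angular momentum in closed form, to all post-Newtonian orders. They were previously known to second order. We also find that conformal flatness weakens the self-gravity of a moving star, so that the sequences do not reduce to geodesic orbits in the test-mass limit. To first order in both effects, the innermost stable circular orbit lies at $\Omega M_0=6^{-3/2}(1+1.280\,\nu+1.431\,|W|/m)$. Here $M_0$ is the total mass, $\nu$ the symmetric mass ratio, and $W$ and $m$ the gravitational energy and mass of the star. General relativity has $1.251$ in place of the first coefficient and zero in place of the second. The weakened self-gravity also lowers the central density in proportion to $d^{-2}$ at binary separation $d$, which accounts for an anomalous scaling seen in numerical sequences.
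\end{abstract}
\maketitle

\section{Introduction}

Mergers of black hole-neutron star (BHNS) binaries are sources of gravitational waves and may power gamma-ray bursts. Their outcome depends on whether the star is disrupted before it reaches the innermost stable circular orbit (ISCO). Quasiequilibrium sequences are used both to decide this question and to start dynamical simulations.

Taniguchi, Baumgarte, Faber and Shapiro \cite{T07} (hereafter TBFS) and Grandcl\'ement \cite{G06} computed such sequences in the conformal thin-sandwich formalism with a flat background metric. Later work improved the black hole spin condition \cite{T08}, added spins and realistic equations of state \cite{Top24}, and reached mass ratios of 20 \cite{Kuan26}. All of it is numerical. The standard formula for the ISCO is an empirical fit, constrained to give the geodesic value $\Omega M_0=6^{-3/2}\simeq0.068$ in the test-mass limit \cite{T08}.

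Much less is known analytically. The energy of conformally flat point-mass binaries has been derived to second post-Newtonian (2PN) order \cite{DJS,Sch09}, and higher orders are available only after a further truncation of the equations \cite{FJS}. In full general relativity, by contrast, self-force calculations give the first mass-ratio correction in the strong field \cite{Det08,BS09,LBB,Akcay}. We know of no counterpart for the equations that the initial-data codes solve.

TBFS also left two findings unexplained. At a mass ratio of 10 they found the ISCO at $\Omega M_0\simeq0.084$, and suggested numerical error or residual black hole spin as causes of the excess. They also found that the central density decreases as $d^{-\sigma}$ with $\sigma\sim2$--$3$ at intermediate separations, whereas tides give $\sigma=6$ \cite{TN00}.

In this paper we derive the sequences at large mass ratio in closed form. Our main results are the binding energy (\ref{Eb}), the angular momentum (\ref{J}), the ISCO (\ref{isco}) and the central density (\ref{dq}). They point to a common cause of both findings, which is that conformal flatness is not Lorentz invariant. Related effects are known for boosted black holes \cite{CY90,DBP}, whose test-mass limit was studied in \cite{Pf}. The possible influence of conformal flatness on the central density was debated in connection with ``star crushing'' \cite{Fl98,MW00,Wil02}.

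Section II sets up the equations and their expansion, Section III solves them, and Section IV compares the solution with earlier work. Section V is a summary. Our units have $G=c=1$.

\section{Formulation}

\subsection{Gravitational field equations}

We take the spatial metric to be $\psi^4\delta_{ij}$ and the slicing to be maximal. The lapse is $\alpha=\Phi/\psi$ and the corotating shift is $\beta^i$. The field equations are \cite{T07,T08}
\begin{align}
\Delta\psi&=-2\pi\psi^5\rho-\tfrac18\psi^{-7}\tilde A_{ij}\tilde A^{ij},\label{ham}\\
\Delta\Phi&=2\pi\Phi\psi^4(\rho+2S)+\tfrac78\Phi\psi^{-8}\tilde A_{ij}\tilde A^{ij},\\
\partial_j\tilde A^{ij}&=8\pi\psi^{10}j^i,\qquad
\tilde A^{ij}=\frac{\psi^7}{2\Phi}\Big(\partial^i\beta^j+\partial^j\beta^i-\tfrac23\delta^{ij}\partial_k\beta^k\Big),\label{mom}
\end{align}
where $\rho$, $j^i$ and $S$ are the energy density, momentum density and stress trace measured by normal observers.

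\subsection{Hydrostatic equations}

The star is a barotropic fluid with rest-mass density $\rho_0$, internal energy density $\rho_i$ and specific enthalpy $h$. Its rest-mass current is ${\cal J}^\mu=\sqrt{-g}\,\rho_0u^\mu$. Irrotational equilibrium in the corotating frame means
\begin{equation}
hu_i=\partial_i\Psi,\qquad -hu_t=z={\rm constant},\qquad\partial_i{\cal J}^i=0.\label{hydro}
\end{equation}
In isolation the star is assumed stable, with baryon mass $M_{\rm B}$, gravitational mass $m$, radius $R_*$ and compaction ${\cal C}=m/R_*$.

\subsection{Boundary conditions}

We center the coordinates on the black hole and excise the sphere ${\cal S}$ of radius $r=a$. There we impose
\begin{equation}
\Phi=0,\qquad\partial_r\psi+\frac{\psi}{2r}=0,\qquad\boldsymbol\beta=\boldsymbol\Omega_r\times{\bf x}.\label{bc}
\end{equation}
These are the conditions of \cite{GGB}, with a free rotation rate $\Omega_r$ as in \cite{G06}. We do not require the solution to extend isometrically through ${\cal S}$, and no regularization of the shift will be needed. The conditions differ from those of Cook and Pfeiffer \cite{CP04} with zero lapse only by an extrinsic curvature term in the condition on $\psi$. TBFS use a Neumann condition for the lapse instead.

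At infinity $\psi,\Phi\to1$ and $\boldsymbol\beta\to\boldsymbol\Omega\times{\bf x}+{\bf V}$. The constant ${\bf V}$ locates the rotation axis and is fixed by requiring the linear momentum ${\cal P}^i$ to vanish. We fix $\Omega_r$ by requiring the spin
\begin{equation}
S_{\rm BH}=\frac1{8\pi}\oint_{\cal S}\tilde A_{ij}(\partial_\varphi)^i\,dS^j
\end{equation}
to vanish, which is one of the prescriptions of \cite{Cau06}. The choice $\Omega_r=\Omega$ of TBFS is treated in Section III D.

\subsection{Global quantities}

Along a sequence we fix $M_{\rm B}$ and the area $16\pi M^2$ of ${\cal S}$. We write $\epsilon=m/M$, $M_0=M+m$, $\nu=mM/M_0^2$ and $E_{\rm b}=M_{\rm ADM}-M_0$.

Following the variational approach of \cite{Isen,FUS}, consider
\begin{equation}
F=-\frac1{2\pi}\int\partial_i\Phi\,\partial^i\psi\,d^3x-\frac1{16\pi}\int\Phi\psi^{-7}\tilde A_{ij}\tilde A^{ij}d^3x+F_{\rm m},
\qquad F_{\rm m}=\int\!\sqrt{-g}\,(\rho_0+\rho_i)\,d^3x.
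\end{equation}
Regarding $F_{\rm m}$ as a functional of the metric and of ${\cal J}^\mu$, we have
\begin{equation}
\delta F_{\rm m}=\int\big[\psi^6(\alpha\rho\,\delta\ln\alpha-2\alpha S\,\delta\ln\psi-j_i\delta\beta^i)-hu_\mu\delta{\cal J}^\mu\big]d^3x.
\end{equation}
By Eq.~(\ref{hydro}) the last term integrates to $z\,\delta M_{\rm B}$. The volume terms from varying the metric vanish by Eqs.~(\ref{ham})--(\ref{mom}). The surface terms give
\begin{equation}
\delta F=-J\delta\Omega-{\cal P}_i\delta V^i+S_{\rm BH}\delta\Omega_r+z\,\delta M_{\rm B}+\frac1{8\pi}\oint_{\cal S}\kappa\,\delta(dA),\label{law}
\end{equation}
where $\kappa=\psi^{-3}\partial_r\Phi$ and $dA$ is the proper area element. This holds also when $a$ varies. The term from moving the boundary cancels the one from $\delta\Phi=-\delta a\,\partial_r\Phi$, and Eq.~(\ref{bc}) implies $\delta(dA)=4\,dA\,\delta\psi/\psi$. The last term in Eq.~(\ref{law}) need not vanish at fixed total area, because $\kappa$ is not uniform.

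Next we integrate the first two terms of $F$ by parts and use Eqs.~(\ref{ham}) and (\ref{mom}). The remaining volume integral is $-\int{\cal J}^i\partial_i\Psi\,d^3x=0$, so that
\begin{equation}
F=M_{\rm ADM}-\Omega J-V^i{\cal P}_i+\Omega_rS_{\rm BH}.\label{onshell}
\end{equation}

\subsection{Expansion for large mass ratios}

We expand in $\epsilon$ at fixed ${\cal C}$, and then expand each coefficient in ${\cal C}$. As usual in perturbation theory, we assume that the nonlinear solutions exist and admit this expansion. In $F/m$ we keep the terms of order ${\cal C}$ and $\epsilon$, and drop those of order ${\cal C}^2$, ${\cal C}\epsilon$ and $\epsilon^2$. Tidal terms are among those dropped.

The background is the Schwarzschild solution $\psi_0=1+a/r$, $\Phi_0=1-a/r$ with $a=M/2$. Its areal radius is $R=r\psi_0^2$ and its lapse is $N=(1-2M/R)^{1/2}$. A circular geodesic has $M/R=u\equiv(M\Omega)^{2/3}$. On it,
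\begin{equation}
N^2=1-2u,\quad v^2=\frac u{N^2},\quad z_0\equiv\frac N\gamma=\sqrt{1-3u},\quad w\equiv\gamma^2v^2=\frac u{1-3u},\quad s\equiv\frac ar=\frac{1-N}{1+N},
\end{equation}
where $v$ and $\gamma$ are the speed and Lorentz factor relative to normal observers. Except in differential equations and integrands, background quantities are evaluated on the orbit.

Multiply $F_{\rm m}$ by a parameter and increase it from 0 to 1, holding ${\cal J}^\mu$, $\Omega$ and the area fixed. The variation that led to Eq.~(\ref{law}) then gives, to second order in the source,
\begin{equation}
F=M+F_{\rm m}[g_0]+\frac12\int\delta z\,dM_{\rm B}+\frac1{16\pi}\oint_{\cal S}\delta\kappa\,\delta(dA).\label{F2}
\end{equation}
Here $g_0$ is the background metric and $\delta$ denotes the linear perturbation. Varying $z^2=\alpha^2-\psi^4|\boldsymbol\beta|^2$ gives
\begin{equation}
\delta z=N\gamma\left[\frac{\delta\Phi}{\Phi_0}-(1+2v^2)\frac{\delta\psi}{\psi_0}-\frac{v\hat B}N\right],\label{dz}
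\end{equation}
where $\hat B$ is the orthonormal component of ${\bf B}=\boldsymbol\beta-\boldsymbol\Omega\times{\bf x}$ along the motion. In equilibrium $F$ is stationary under changes of the fluid, apart from the horizon term, which is already of order $m\epsilon$. The displacement of the orbit from the geodesic therefore affects only terms that we drop.

The integral over the star in Eq.~(\ref{F2}) involves the Green functions of elliptic operators with smooth coefficients. At small separation each is the sum of an even term of degree $-1$, an odd term of degree $0$, a constant, and a remainder that tends to zero. The first term gives a self-energy of order $m{\cal C}$. At order $m{\cal C}R_*/M=m\epsilon$ there are contributions from the odd term and from the linear variation of the background across the star. Both are odd under inversion through the center of the star and integrate to zero. Only the constant, or regular part, survives at this order, and it may be computed for a point source.

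\section{Analytic results}

\subsection{Mass-ratio correction}

A point source at ${\bf x}_p$ has $\psi^6\rho=m\gamma\,\delta^3({\bf x}-{\bf x}_p)$ and $S=\rho v^2$. On the orbit $1+2v^2=N^{-2}$. The method of images \cite{Mis63} solves the scalar equations subject to Eq.~(\ref{bc}):
\begin{equation}
\delta\psi=\frac{m\gamma\,G_+}{2(1+s)}+\frac{\delta a}r,\qquad
\delta\Phi=-\frac{m\gamma\,G_-}{2N(1+s)}-\frac{\delta a}r,\qquad
G_\pm=\frac1{|{\bf x}-{\bf x}_p|}\pm\frac s{|{\bf x}-s^2{\bf x}_p|}.
\end{equation}
The mean of $G_+$ on ${\cal S}$ is $2/r_p$, so fixing the area requires $\delta a=-m\gamma(1-N)/2$. The two image terms cancel in Eq.~(\ref{dz}), and the $\delta a$ terms contribute $\epsilon wN(1-N)$.

The shift equation is solved in Appendix A. With $p=m\gamma v$, the regular part of $\hat B$ is
\begin{equation}
\hat B_{\rm reg}=\frac{2p}R\big[1-3u-N^2u^2T(u)\big]-\frac pMN^4\Big(1-\frac u2\Big)^2,\label{Breg}
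\end{equation}
where $T$ is given by Eq.~(\ref{T}). Adding the scalar and shift contributions, we find $\delta z_{\rm reg}=\epsilon z_1$ with
\begin{align}
z_1(u)=\frac u{1-3u}\Big\{&N-3u+\frac{35}{16}u^2+\frac{131}{16}u^3-\frac14u^4+\frac{15}4u^5\nonumber\\
&-\frac{uN^2}{16}(45-218u+260u^2-8u^3)\ln N+\frac98u^3N^2\big[\pi^2-2\,{\rm Li}_2(2u)\big]\Big\}.\label{z1}
\end{align}
This is the conformally flat analog of Detweiler's redshift correction \cite{Det08}. Here ${\rm Li}_2$ is the dilogarithm.

We turn to the horizon term. Let $n=2l+1$ and let $\Theta$ be the angle from the direction of the star. On ${\cal S}$ the multipoles with $l\ge1$ are
\begin{equation}
\delta\psi_l=\epsilon\gamma(1-N)s^lP_l(\cos\Theta),\qquad
\frac{\delta\kappa_l}\kappa=-\frac12\Big(\frac nN+3\Big)\delta\psi_l,\qquad
\frac{\delta(dA)_l}{dA}=2\,\delta\psi_l,
\end{equation}
and the background has $\kappa=1/(4M)$. With angular brackets denoting averages over the sphere, define
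\begin{equation}
H_1=\sum_{l\ge1}\frac{n\langle\delta\psi_l^2\rangle}{\epsilon^2}=\frac{N(1-N)^4}{4(1-3u)},\qquad
H_0=\sum_{l\ge1}\frac{\langle\delta\psi_l^2\rangle}{\epsilon^2}=-\gamma^2\big[u\ln N+(1-N)^2\big].
\end{equation}
The last term of Eq.~(\ref{F2}) is then $-m\epsilon(H_1/N+3H_0)/4$. Along a sequence, Eqs.~(\ref{law}) and (\ref{onshell}) give
\begin{equation}
dM_{\rm ADM}-\Omega\,dJ=dF+J\,d\Omega=-\frac{m\epsilon}4\Big(\frac{dH_1}N+3\,dH_0\Big).\label{viol}
\end{equation}
The first law $dM_{\rm ADM}=\Omega\,dJ$ thus fails by a small amount, starting at 3PN order.

\subsection{Compaction correction}

The leading singular term is that of a star moving with speed $v$ through flat space. Let $U$ be the Newtonian potential of its rest-mass density in the frame of the normal observers, taken positive. In Fourier space, with unit wave vector $\hat{\bf k}$, the linearized equations give
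\begin{equation}
\frac{\delta\psi}{\psi_0}=\frac\gamma2U,\qquad
\frac{\delta\Phi}{\Phi_0}=-\frac\gamma2(1+2v^2)U,\qquad
\frac{\hat B}N=-\gamma v(4-\mu^2)U,
\end{equation}
where $\mu=\hat{\bf k}\cdot{\bf v}/v$. Hence $\delta z=-N\gamma^2(1-2v^2+v^2\mu^2)U$.

We now pass to the rest frame of the star. There $k'^2=k^2(1-v^2\mu^2)$, $d^3k=\gamma\,d^3k'$ and $1-\mu^2=(1-\mu'^2)/(1+w\mu'^2)$. Using
\begin{equation}
\gamma^4(1-2v^2+v^2\mu^2)(1-v^2\mu^2)=1-w^2(1-\mu^2)^2,
\end{equation}
we find that $F_{\rm m}[g_0]$ and the self-energy add up to $z_0{\cal M}$, where
\begin{equation}
{\cal M}=M_{\rm B}+\int\rho_i\,d^3x'-\frac12\int\frac{d^3k'}{(2\pi)^3}\frac{4\pi(1-\eta)}{k'^2}|\tilde\rho_0({\bf k}')|^2,\qquad
\eta=\left[\frac{w(1-\mu'^2)}{1+w\mu'^2}\right]^2.\label{Meff}
\end{equation}
This is the energy of a Newtonian star whose gravitational constant is reduced by the direction-dependent factor $1-\eta$. Lorentz invariance would require $\eta=0$. The factor does not depend on $\epsilon$, so it persists in the test-mass limit.

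For $u\le1/6$ we have $0\le\eta\le1/9$, and we work to first order in $\eta$. Since ${\cal M}$ is stationary with respect to $\rho_0$, we may evaluate it on the spherical star. This gives ${\cal M}=m+|W|\bar\eta$, where $W$ is the Newtonian gravitational energy and
\begin{equation}
\bar\eta=\int_0^1\eta\,d\mu'=\frac{3+w}2-\frac{(1+w)(3-w)}2\,\frac{\arctan\sqrt w}{\sqrt w}=\frac8{15}w^2+O(w^3).\label{eta}
\end{equation}
A polytrope with adiabatic index $\Gamma=2$ has $|W|/m=3{\cal C}/4$.

At first order the central density responds only to the spherical part of the perturbation, which is the replacement $G\to G(1-\bar\eta)$. For a polytrope of fixed mass the central density scales as $G^{3/(3\Gamma-4)}$, and therefore
\begin{equation}
\frac{\delta\rho_{0,c}}{\rho_{0,c}}=-\frac{3\bar\eta}{3\Gamma-4}.\label{dq}
\end{equation}
For $\Gamma=2$ and small speeds this is $-\frac45v^4\propto d^{-2}$.

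This subsection is purely local and does not rely on the inner boundary conditions. A different lapse condition selects another stationary maximal slicing of the background, with $\alpha^2=1-2u+c^2u^4$ for some constant $c$ \cite{Est73}. Its only effect here is to replace $w$ by $(u+c^2u^4)/(1-3u)$.

\subsection{Binding energy and angular momentum}

Let $\phi(u)=z_0\bar\eta$, and let primes denote $d/du$. Collecting terms, we have
\begin{equation}
F=M+mz_0+|W|\phi+m\epsilon\Big[\frac{z_1}2-\frac{H_1}{4N}-\frac34H_0\Big].
\end{equation}
Equation (\ref{viol}) gives $J$, and Eq.~(\ref{onshell}) then gives the energy:
\begin{align}
\Omega J&=\frac{mu}{\sqrt{1-3u}}-\frac{2u}3\Big[|W|\phi'+m\epsilon\Big(\frac{z_1'}2-\frac{H_1}{4N^3}\Big)\Big],\label{J}\\
E_{\rm b}&=m\Big(\frac{1-2u}{\sqrt{1-3u}}-1\Big)+|W|\Big(\phi-\frac23u\phi'\Big)+m\epsilon\,e(u),\label{Eb}\\
e(u)&=\frac{z_1}2-\frac{uz_1'}3+{\cal H},\qquad{\cal H}=-\frac{H_1}{4N}-\frac34H_0+\frac{uH_1}{6N^3}.
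\end{align}
No post-Newtonian expansion has been made. At large separation the compaction term in $E_{\rm b}$ is $-\frac8{45}|W|u^2$, which is formally of 1PN order.

\subsection{Innermost stable circular orbit}

As in TBFS, we identify the ISCO with the minimum of $E_{\rm b}$. The first term of Eq.~(\ref{Eb}) has its minimum at $u=1/6$, with second derivative $6\sqrt2\,m$. An additional term $mf(u)$ therefore shifts the frequency by $\delta\ln\Omega=-3f'(1/6)/(2\sqrt2)$.

At $u=1/6$ the closed forms give $z_1'=1.11192$, $z_1''=7.95815$ and ${\cal H}'=-0.00724$. Thus $e'=z_1'/6-z_1''/18+{\cal H}'=-0.26404$. Replacing $M\Omega$ by $M_0\Omega$ adds one to the coefficient of $\epsilon\simeq\nu$, which becomes $1.280$.

For the compaction term put $A=\pi/(2\sqrt3)$. At $w=1/3$, Eq.~(\ref{eta}) gives $d\bar\eta/dw=2A-3/2$ and $d^2\bar\eta/dw^2=9-9A$. The coefficient of $|W|/m$ is then $(\phi''-3\phi')/(6\sqrt2)=21/2-10A=1.431$. We arrive at
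\begin{equation}
\Omega_{\rm ISCO}M_0=6^{-3/2}\left[1+1.280\,\nu+\Big(\frac{21}2-\frac{5\pi}{\sqrt3}\Big)\frac{|W|}m\right].\label{isco}
\end{equation}
The coefficient of $\nu$ is exact up to rounding as ${\cal C}\to0$. The coefficient of $|W|/m$ is the first-order term in $\eta$. By Eq.~(\ref{viol}), the minimum of $J$ lies at almost the same frequency, with $1.272$ in place of $1.280$.

Appendix A shows that zero spin requires $\Omega_r=\Omega(1-2\epsilon u/z_0)$. If instead $\Omega_r=\Omega$, Eqs.~(\ref{law}) and (\ref{onshell}) keep their zero-spin form with $J$ replaced by $J-S_{\rm BH}$. The only change in $E_{\rm b}$ comes from the odd-parity dipole, which adds $-16u^4w$ to $z_1$. This adds $58/243$ to $e'(1/6)$ and reduces the coefficient of $\nu$ to $1.027$. The residual spin therefore lowers the ISCO frequency, and cannot explain the excess found by TBFS.

\section{Comparison with previous results}

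\subsection{Comparison with post-Newtonian results}

Expanding Eq.~(\ref{z1}) gives
\begin{equation}
z_1=u-u^2+\frac32u^3+\Big(\frac{9\pi^2}8-\frac{17}4\Big)u^4+\dots
\end{equation}
With $x=(M_0\Omega)^{2/3}$ and ${\cal C}\to0$, the binding energy to first order in $\nu$ is
\begin{equation}
\frac{E_{\rm b}}{\nu M_0}=-\frac x2+\Big(\frac38+\frac\nu{24}\Big)x^2+\Big(\frac{27}{16}-\frac{39}{16}\nu\Big)x^3
+\Big[\frac{675}{128}-\Big(\frac{2063}{384}+\frac{15\pi^2}{16}\Big)\nu\Big]x^4+\dots
\end{equation}
The $x$ and $x^2$ terms agree with general relativity. The coefficient $-39/16$ agrees with the conformally flat result of Damour, Jaranowski and Sch\"afer \cite{DJS}, quoted as Eq.~(67) of \cite{Sch09}, and differs from the general relativistic value $-19/16$. Their Hamiltonian calculation is independent of ours, so this is a stringent check. To our knowledge the terms linear in $\nu$ at order $x^4$ and beyond are new. They refer to the boundary conditions (\ref{bc}).

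\subsection{Comparison with self-force results}

In general relativity a small nonspinning body follows a geodesic whatever its compaction \cite{GW08}. The binding energy defined by the first law has the form (\ref{Eb}) with $\phi={\cal H}=0$ and with $z_1$ replaced by the self-force redshift $z_1^{\rm GR}$ \cite{LBB}. The ISCO coefficient is $1.251$ \cite{BS09,LBB,Akcay}.

Conformal flatness thus reproduces the self-force shift of the ISCO to about 2\%, although it is already wrong at 2PN order. At large mass ratio its main error is the compaction term. To the order considered here, the error is removed by adding to a conformally flat sequence
\begin{equation}
\Delta E_{\rm b}=-|W|\Big(\phi-\frac23u\phi'\Big)+m\epsilon\Big[\Big(\frac12-\frac u3\frac d{du}\Big)(z_1^{\rm GR}-z_1)-{\cal H}\Big],\label{corr}
\end{equation}
where $z_1^{\rm GR}$ may be taken from \cite{Akcay}.

\subsection{Comparison with numerical sequences}

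The published sequences have finite $\epsilon$ and ${\cal C}$, and those of \cite{T07,T08} use a different lapse condition. The following comparisons are therefore only indicative.

For $M/m=10$, ${\cal C}=0.145$ and $\Omega_r=\Omega$, Eq.~(\ref{isco}) with the coefficient $1.027$ gives $\Omega M_0=0.084$, the value found by TBFS. Without the compaction term it gives $0.074$. For $M/m=5$ it gives $0.088$ against their $0.082$, but there the star is close to mass shedding and tides matter. Changing to zero spin raises this last prediction by $0.0024$, and the numerical value rose by about $0.003$ \cite{T08}.

The fit of \cite{T08} approaches $6^{-3/2}$ as $\epsilon^{1/4}$ for every compaction. According to Eq.~(\ref{isco}), the dependence on $\epsilon$ is linear and the limit for $\Gamma=2$ is $6^{-3/2}(1+1.07\,{\cal C})$.

\begin{table}[ht]
\caption{Fractional change of the central density for $\Gamma=2$. The numerical values and the mass-shedding indicator $\chi_{\rm min}$ (unity for a sphere) are taken from TBFS. In Eq.~(\ref{dq}) we use $w=(M/M_0)^2x/(1-3x)$, which is correct both as $\epsilon\to0$ and in the Newtonian limit.}
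\label{tab}
\begin{tabular}{cccccc}\hline\hline
$M/m$&${\cal C}$&$\Omega M_0$&$\chi_{\rm min}$&TBFS&Eq.~(\ref{dq})\\\hline
1&0.088&0.00533&0.976&$-3.8\times10^{-5}$&$-5.6\times10^{-5}$\\
10&0.088&0.0224&0.976&$-3.5\times10^{-3}$&$-5.8\times10^{-3}$\\
10&0.088&0.0365&0.925&$-8.4\times10^{-3}$&$-1.4\times10^{-2}$\\
10&0.145&0.0212&0.997&$-2.4\times10^{-3}$&$-5.3\times10^{-3}$\\
10&0.145&0.0372&0.991&$-5.2\times10^{-3}$&$-1.5\times10^{-2}$\\\hline\hline
\end{tabular}
\end{table}

Table \ref{tab} shows the central density. The first two stars have the same tidal deformation, yet their density changes differ by a factor of about 100. Equation (\ref{dq}) reproduces this factor. Between the second and third rows the logarithmic slope with respect to $x$ is $2.7$ both in the data and in Eq.~(\ref{dq}).

The predicted amplitude is too large by a factor of $1.5$--$1.7$ for the less compact star and $2.2$--$2.8$ for the more compact one. This suggests that the omitted terms of relative order ${\cal C}$ are substantial. The close agreement for the ISCO at $M/m=10$ is therefore probably in part fortuitous.

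\section{Summary}

We have obtained conformally flat BHNS sequences in closed form to first order in the mass ratio, extending the 2PN result to all post-Newtonian orders. The solution gives the ISCO shift, the effect of the spin prescription, and the violation of the first law at the excision surface. It provides an exact benchmark for initial-data codes.

We have also shown that these sequences are not geodesic in the test-mass limit. Conformal flatness weakens the self-gravity of the moving star by a fraction $\frac8{15}v^4$ at low speeds. This raises the ISCO frequency and lowers the central density. Equation (\ref{corr}) removes the resulting error in the binding energy at leading order.

We have not computed higher orders in the compaction, the mass-ratio term for other lapse conditions, or the mass-shedding limit. The weakened self-gravity should affect that limit as well, and with it the inferred boundary between disruption and plunge.

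\appendix

\section{Solution of the shift equation}

Let $D_i$ be the covariant derivative on the Schwarzschild slice. The linearized Eq.~(\ref{mom}) reads
$D^j[N^{-1}(D_iB_j+D_jB_i-\frac23\gamma_{ij}D^kB_k)]=16\pi j_i$.
The background satisfies $D_iD_jN=NR_{ij}$ and $D^2N=0$. Expanding the derivatives with these identities shows that the equation is equivalent to
\begin{equation}
D^j(N^3f_{ji})+\frac43N^2D_i\theta=16\pi N^2j_i,\qquad
f_{ji}=D_j\frac{B_i}{N^2}-D_i\frac{B_j}{N^2},\qquad\theta=\frac{D^kB_k}N.\label{max}
\end{equation}
The first term is the familiar gravitomagnetic operator. It has zero divergence, so $\theta$ decouples.

The source has only angular components, $j_A=pN\hat e_A\,\delta(R-R_p)\,\delta^2({\bf n},{\bf n}_p)/R$, where $\hat e$ is the unit vector along the motion. We expand in vector harmonics, and write $L=l(l+1)$ and $n=2l+1$. In this appendix primes on radial functions denote $d/dR$. For either parity, the squares of the $\hat e$ components of the harmonics of degree $l$ sum to $Ln/(8\pi)$.

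The contributions $\hat B_l$ at the star tend to a constant $\hat B_\infty$, with corrections $O(l^{-2})$. To extract the regular part we average over a circle of angular radius $\vartheta$ around the star. This removes the odd singular term and multiplies $\hat B_l$ by the Wigner function $d^l_{11}(\vartheta)$. The generating function of the Jacobi polynomials gives $\sum_{l\ge1}d^l_{11}=1/\vartheta-1+O(\vartheta)$. We thus obtain a mode-sum formula of the type introduced in \cite{BO},
\begin{equation}
\hat B_{\rm reg}=\sum_{l\ge1}(\hat B_l-\hat B_\infty)-\hat B_\infty.\label{ms}
\end{equation}
We also use the coordinates $\tau=\ln(r/a)$ and $\xi=\cosh\tau=R/M-1$. On the orbit $e^{-\tau_p}=s$ and $\xi=y\equiv1/u-1$.

\subsection{Odd parity}

For $B_A=\zeta(R)\,\epsilon_A{}^B\nabla_BY_{lm}$, Eq.~(\ref{max}) gives $\hat B_l=-2pn\,g_l(R_p,R_p)/R_p^2$. Here $g_l$ is the Green function of
\begin{equation}
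-\frac{d^2}{dR^2}+\frac{L-4M/R}{N^2R^2}.
\end{equation}
For $l\ge2$ it vanishes on ${\cal S}$ and at infinity. Let $p_k$ be the orthonormal Jacobi polynomials with weight $\omega=(1-\xi)(1+\xi)^3$, and let $q_k(\xi)=\int_{-1}^1\omega(t)p_k(t)\,dt/(\xi-t)$. With $k=l-2$ and $\xi_1<\xi_2$,
\begin{equation}
ng_l=M\frac{(\xi_1-1)(\xi_1+1)^2}{\xi_2+1}\,p_k(\xi_1)\,q_k(\xi_2).
\end{equation}
The normalization follows from $p_kq_k\to1/\xi$ at large $\xi$. We now use the expansion $\sum_kp_k(\xi_1)q_k(\xi_2)=1/(\xi_2-\xi_1)$ \cite{Sz}. For $\xi_{1,2}=y\mp\delta/2$ it gives
\begin{equation}
\sum_{l\ge2}ng_l=\frac{M(y^2-1)}\delta-(2R-3M)+O(\delta).
\end{equation}
At large $l$ the terms behave as $M(\sinh\tau_1\sinh\tau_2)^{1/2}e^{-n(\tau_2-\tau_1)/2}$, with relative corrections $O(\delta/l)$ and $O(l^{-2})$. The sum of this leading behavior over $l\ge0$ equals the pole term up to $O(\delta)$. Hence $\sum_{l\ge2}(ng_l-RN)-2RN=3M-2R$ at coincidence.

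For $l=1$ the homogeneous solutions are $R^2$ and $1/R$. Zero spin selects the rigid rotation $R^2$ inside the orbit. Then $3g_1=R$ and $\Omega_r-\Omega=-2p/R^2$. The condition $\Omega_r=\Omega$ selects $R^2-8M^3/R$ instead, which gives $3g_1=R(1-8u^3)$. For zero spin, Eq.~(\ref{ms}) yields
\begin{equation}
\hat B^{\rm odd}_{\rm reg}=\frac{2p}R(1-3u).
\end{equation}

\subsection{Even parity}

Write $B_A=N^2\lambda\nabla_AY_{lm}$ and $B_R=N^2(\lambda'-E)Y_{lm}$, and let $\theta$ now denote the coefficient of $Y_{lm}$. The radial component of Eq.~(\ref{max}) gives $E=-4R^2\theta'/(3LN)$. The angular component and the definition of $\theta$ then become
\begin{equation}
{\cal D}\theta=\frac{12\pi pN^2}R(\hat e\cdot\nabla Y^*_{lm})\,\delta(R-R_p),\qquad
{\cal D}\lambda=-R^2\theta+\frac4{3L}(R^4N^2\theta')',\label{fact}
\end{equation}
with the same operator ${\cal D}=-\partial_RR^2N^3\partial_R+LN$ in both equations.

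Near ${\cal S}$ the homogeneous solutions behave as $1$ and $1/N$. A $1/N$ term in $\theta$ would give ${\bf B}$ a tangential component on ${\cal S}$, and one in $\lambda$ would give it a normal component. Both functions must therefore be bounded. Then ${\bf B}=O(N^2)$, and $\tilde A^{ij}$ is finite on ${\cal S}$. The Green function of ${\cal D}$ is elementary:
\begin{equation}
g=\frac{\hat g(\tau)}{2M\sinh(\tau_p/2)},\qquad
\hat g=\frac{e^{-n|\tau-\tau_p|/2}-e^{-n(\tau+\tau_p)/2}}{n\sinh(\tau/2)}.
\end{equation}
Solving Eqs.~(\ref{fact}) in turn and integrating once by parts, we obtain
\begin{equation}
\hat B_l=-\frac{2p}RN^2u^2T_l,\qquad
T_l=n\int_0^\infty\cosh^5\frac\tau2\,\sinh\frac\tau2\,\big[3L\hat g^2+4(\partial_\tau\hat g)^2\big]d\tau.\label{Tl}
\end{equation}
The regularized sum $T$ of the $T_l$ is evaluated in Appendix B.

It remains to impose ${\cal P}^i=0$. At infinity ${\bf B}\simeq{\bf V}-[7\boldsymbol{\cal P}+{\bf n}({\bf n}\cdot\boldsymbol{\cal P})]/(2r)$, so that $\theta\simeq3{\bf n}\cdot(\boldsymbol{\cal P}-M{\bf V})/R^2$. The bounded solution of ${\cal D}\lambda=0$ for $l=1$ is $R-M/2$, and the first of Eqs.~(\ref{fact}) then gives $\boldsymbol{\cal P}-M{\bf V}=pN^2(1-u/2)\hat e$. The solution constructed so far has ${\bf V}=0$. We add to it the homogeneous solution
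\begin{equation}
B_i=N^2D_i\big[(R-M/2)\,{\bf V}\cdot{\bf n}\big],\qquad{\bf V}=-\frac pMN^2\Big(1-\frac u2\Big)\hat e,
\end{equation}
which has $\theta=0$, vanishes on ${\cal S}$, and describes the recoil of the black hole. It supplies the last term of Eq.~(\ref{Breg}).

\section{Evaluation of the even-parity sum}

Define $\omega_j=\cosh^{2j+1}(\tau/2)/\sinh(\tau/2)$ and
$\Lambda_n=e^{-n|\tau-\tau_p|}+e^{-n(\tau+\tau_p)}-2e^{-n\max(\tau,\tau_p)}$.
We integrate Eq.~(\ref{Tl}) by parts twice, using the differential equation for $\hat g$, and find
\begin{equation}
T_l=4\omega_2(\tau_p)(1-s^n)-4ns^n+\int_0^\infty\Big[\frac1n\Big(\frac{49}4\omega_2-10\omega_1\Big)-\frac n4\omega_2\Big]\Lambda_n\,d\tau.\label{Tl2}
\end{equation}
The large-$l$ limit is $T_\infty=\frac72\omega_2(\tau_p)$. To evaluate the sum in Eq.~(\ref{ms}) we cut off the integrals at $\xi=X$, sum $T_l-T_\infty$ over all $l\ge0$, and subtract $T_0$. We drop terms that vanish as $X\to\infty$, and write $Q=-\ln N$ and $\ell=\ln(X/\sinh\tau_p)$.

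In terms of $\xi$ we have $\omega_j\,d\tau=2^{-j}(\xi+1)^j\,d\xi/(\xi-1)$ and
\begin{equation}
{\cal A}\equiv\sum_{l\ge0}\frac{\Lambda_n}n=\frac12\ln\frac{\xi+y}{|\xi-y|}-\frac12\ln\frac{\max(\xi,y)+1}{\max(\xi,y)-1}.
\end{equation}
The only nonelementary integral is $I_0=\int_1^\infty{\cal A}\,d\xi/(\xi-1)$. Partial fractions give $dI_0/dy=Q/(y+1)$. As $y\to\infty$, $I_0\to\sum_{l\ge0}2/n^2=\pi^2/4$. The integrals $I_j=\int\omega_j{\cal A}\,d\tau$ are therefore
\begin{align}
I_0&=\tfrac14\pi^2-\tfrac12{\rm Li}_2(2u),\qquad I_1=I_0+\tfrac12(y-1)(\ell+1),\\
I_2&=I_0+\tfrac34(y-1)(\ell+1)+\tfrac14(y-1)X+\tfrac18(y^2-1)Q.
\end{align}

For the term in Eq.~(\ref{Tl2}) proportional to $n\Lambda_n$ we use the identity
\begin{equation}
n\Lambda_n-2\delta(\tau-\tau_p)=\frac1n\partial^2_{\tau_p}\Lambda_n-2s^n\delta(\tau-\tau_p)-2ne^{-n\tau}\,{\bf 1}_{\tau>\tau_p}.
\end{equation}
It gives
\begin{align}
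K&\equiv\sum_{l\ge0}\Big[\int n\omega_2\Lambda_n\,d\tau-2\omega_2(\tau_p)\Big]
=\partial^2_{\tau_p}I_2-\frac{(y+1)^2}{4(y-1)}-\frac14\int_y^X\frac{\xi(\xi+1)}{(\xi-1)^2}\,d\xi\nonumber\\
&=Q\Big(\frac1{y+1}+\frac{y^2}2-1\Big)-\frac1{4(y+1)}-\frac3{2(y-1)}-\frac{9y}8-\frac34+\frac{y-1}4(3\ell+X).
\end{align}
For $n=1$, Eq.~(\ref{Tl2}) with the cutoff gives $T_0=(y-1)(3X+5-y+4\ell+4Q)+4$. Summing the remaining geometric series, we have
\begin{equation}
T=-\frac{(y+1)^2}{2(y-1)}-\frac{2y}{y^2-1}+\frac{49}4I_2-10I_1-\frac K4-T_0.
\end{equation}
The terms in $X$ and $\ell$ cancel, as they must. Substituting $y=1/u-1$ leaves
\begin{equation}
u^2T=1-\frac{129}{32}u-\frac{47}{32}u^2-\frac{15}{16}u^3-\frac{21u^3}{8N^2}
-\frac{\ln N}{32}(45-218u+260u^2-8u^3)+\frac9{16}u^2\big[\pi^2-2\,{\rm Li}_2(2u)\big].\label{T}
\end{equation}
As a check, one may expand Eq.~(\ref{Tl2}) in powers of $s$ before summing over $l$. This gives $T=1/(4s^2)-5/(16s)+9\pi^2/16-8-89s/16+\dots$, in agreement with Eq.~(\ref{T}).

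\end{document}
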